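\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Local minima of the quantization error in high dimension and applications to mixture recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guarantees for Lloyd-type quantization algorithms usually assume well-separated clusters and a starting point close to an optimal codebook. We describe all the local minima of the $k$-means distortion, without either assumption, for a fixed finite mixture of standard Gaussians in $\R^d$, when $k\to\infty$ and $(\log k)^3/d\to0$. After projection onto the span of the means, nearest-neighbor assignment at any local minimum asymptotically becomes the soft assignment of the EM algorithm. The projected codepoints satisfy, in the limit, the first and second order conditions for maximum likelihood. Up to $o(1)$, the excess distortion is twice the Kullback--Leibler divergence between the true mixture and the mixture these points generate.

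It follows that optimal codebooks recover the mixing distribution, however much the components overlap. When the means are collinear, in particular for one or two components, there are asymptotically no spurious local minima: every local minimum has excess distortion $o(1)$ and recovers the mixing distribution.
\end{abstract}

\section{Introduction}

To quantize a measure $\mu$ on $\R^d$ is to look for a codebook $\cb=(c_1,\dots,c_k)$ with small distortion
\[
F(\cb)=\int\min_{j\le k}\|x-c_j\|^2\,\mu(dx).
\]
Chazal, Levrard and Royer \cite{CLR} quantize the mean of a random measure, with a budget $k$ that may far exceed the number of classes, and use the codebook to vectorize and cluster the observed measures. Their bounds on the excess distortion $F(\cb)-F^*$, where $F^*=\min F$, require a margin condition and an initialization near an optimal codebook. Their proof that codepoints fall near the informative locations requires small noise. This leaves two questions. How good is a codebook that is merely locally optimal? And what does it reveal about $\mu$ when the noise is large?

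We address both questions for mixtures of standard Gaussians, which are the mean measures of the synthetic experiment of \cite{CLR}, in the regime of many codepoints and high dimension. Let $\pi$ be the mixing distribution, and let $\rho_\cb$ be the empirical distribution of the codepoints projected onto a fixed subspace containing the means. Write $f_\rho$ for the Gaussian mixture density generated by $\rho$. We prove that \emph{every} local minimum satisfies
\[
F(\cb)-F^*=2\,\KL(f_\pi\,\|\,f_{\rho_\cb})+o(1),
\]
and that every limit of $\rho_\cb$ is a second order stationary point of the likelihood. For collinear means this forces $\rho_\cb\to\pi$ and $F(\cb)-F^*\to0$.

This contrasts with what is known for fixed $k$. Hard assignment then gives biased estimates of overlapping mixtures \cite{BW}, and both $k$-means and the likelihood have spurious local optima even for well-separated mixtures \cite{QZC,JZBWJ,CSXZ}. Extra components are known to help EM for two components \cite{XHM} and for well-separated mixtures \cite{ZXFD}. On the line, a log-concave density has a unique locally optimal quantizer \cite{Fleischer,Trushkin,Kieffer}, but uniqueness fails for the Gaussian in dimensions two and three \cite{GK}. Even the optimal three-point quantizer of the multivariate Gaussian was identified only recently \cite{GL}.

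The link with likelihood has a simple explanation for \emph{random} codebooks. Their noise coordinates perturb the scores of the codepoints by nearly independent variables, whose maxima are Gumbel, and Gumbel perturbations turn a hard maximum into a soft one \cite{McFadden}. Random quantizers in high dimension are studied in \cite{PZ}, and the equivalence of \emph{soft} quantization with rate-distortion theory and maximum likelihood is classical \cite{Rose,RW}. Our contribution is to show that local optimality alone forces this behavior on a deterministic codebook.

The proof uses the second order condition to bound the initial growth rate of a Voronoi cell whose walls are moved. The inequalities of Pr\'ekopa and Ehrhard extend this bound to large displacements. An inequality in the opposite direction, Lemma \ref{lem:entropy}, is an asymptotic entropic form of the comparison of Gaussian maxima due to Mulgund \cite{Mulgund}, whose proof uses the same truncated Gaussians. Concavity under parallel displacement of walls also plays a central role in \cite{JLTW}.

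Section \ref{sec:stable} defines stable codebooks and bounds the size of their cells. Section \ref{sec:main} states the main theorem and applies it to mixture recovery. The proofs occupy Sections \ref{sec:proofs2} and \ref{sec:proofs3}, except for three lemmas that are proved in Appendix \ref{sec:tech}.

\section{Stable codebooks for a Gaussian mixture}\label{sec:stable}

We write $\varphi$ for the standard Gaussian density in any dimension, $\Phi$ for the normal distribution function, and $\bar\Phi=1-\Phi$. Fix $m\ge1$ and a probability measure $\pi=\sum_{\ell=1}^L\pi_\ell\delta_{y_\ell}$ on $\R^m$ with positive weights, and let $R=\max_\ell\|y_\ell\|$. We identify $\R^m$ with the first coordinates of $\R^d$. Let $\gamma_\ell=\mathcal N(y_\ell,I_d)$, with density $\varphi_\ell$, and $\mu=\sum_\ell\pi_\ell\gamma_\ell$, with density $f$. Points and codepoints split into a signal part in $\R^m$ and a noise part in $\R^{d-m}$:
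\[
x=(\xi,z),\qquad c_i=(b_i,a_i).
\]
Probabilities refer to $x\sim\mu$ unless otherwise stated.

All statements concern an arbitrary sequence of triples $(d,k,\cb)$ with
\begin{equation}\label{eq:regime}
k\to\infty,\qquad(\log k)^3/d\to0,
\end{equation}
and inequalities hold from some term on. The constants $C$ depend only on $\pi$, $m$ and the parameters shown as subscripts. We define $s>0$ by $k\varphi(s)=s$, so that
\[
s^2=2\log k-\log\log k-\log(4\pi)+o(1).
\]

\subsection{Stability}

Let $W_i$ be the closed Voronoi cell of $c_i$, and let $I$ be the index of the cell containing $x$. We set
\[
p_i=\mu(W_i),\qquad p_{i\ell}=\gamma_\ell(W_i),\qquad\alpha_{i\ell}=\pi_\ell p_{i\ell}/p_i.
\]
When the codepoints are distinct, $\sigma_i$ denotes the measure on $\partial W_i$ that equals $\|c_j-c_i\|^{-1}$ times surface measure on each wall $W_i\cap W_j$.

\begin{defi}
A codebook is \textbf{stable} if its codepoints are distinct and, for every $i$ and every unit vector $e$,
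\begin{equation}\label{eq:stable}
\int_{W_i}(x-c_i)f\,dx=0,\qquad\int\ip{x-c_i}{e}^2f\,d\sigma_i\le p_i .
\end{equation}
\end{defi}

\begin{lem}\label{lem:local}
Every local minimum of $F$ is stable.
\end{lem}

Lemma \ref{lem:local} is proved in Section \ref{sec:proof_local}. Stability only involves moving one codepoint at a time. Its first half describes the fixed points of Lloyd's algorithm and would not suffice for our results. Indeed, an optimal codebook for the first $m$ coordinates, with all $a_i=0$, is such a fixed point, and Theorem \ref{thm:main} shows that its excess distortion is of order $\log k$.

\subsection{Size of the cells}

The quantity $\beta_i=p_i^{-1}\int f\,d\sigma_i$ is the relative rate at which $W_i$ grows when $c_i$ is given a small bonus over its competitors. It plays the role of an inverse temperature.

\begin{prop}\label{prop:beta}
If $\cb$ is stable, then $\max_i\beta_i\le1+C\sqrt{\log(kd)/d}=1+o(s^{-2})$.
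\end{prop}

The proof is in Section \ref{sec:proof_beta}. A first consequence is that no codepoint is wasted.

\begin{prop}\label{prop:cells}
Let $\cb$ be stable.
\begin{enumerate}
\item For every $i$, $p_i\ge1/(Ck)$ and $\|a_i\|^2\le s^2+C$. Moreover $\frac1k\sum_i\|b_i\|^2\le C$.
\item For $A\ge2$, the set $G_A=\{i: kp_i\le A,\ \|b_i\|^2\le A\}$ misses at most $Ck/A$ indices. For $i\in G_A$ and every $\ell$,
\[
\big|\|a_i\|^2-s^2\big|\le C_A,\qquad C_A^{-1}\le kp_{i\ell}\le C_A .
\]
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec:proof_cells}. Thus the smallest cell mass, which governs the bounds of \cite{CLR}, has the best possible order at every local minimum.

\section{Quantization and maximum likelihood}\label{sec:main}

For a probability measure $\rho$ on $\R^m$, let
\[
f_\rho(\xi)=\int\varphi(\xi-b)\rho(db),\qquad D_\rho(b)=\int\varphi(\xi-b)\frac{f_\pi(\xi)}{f_\rho(\xi)}\,d\xi .
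\]
The ratio $f_\pi/f_\rho$ grows at most exponentially, so $D_\rho$ is analytic. It is the first variation of the log-likelihood $\rho\mapsto\int f_\pi\log f_\rho$, see \cite{Lindsay}.

\begin{defi}
The measure $\rho$ is a \textbf{stable point of the likelihood} if $\nabla D_\rho=0$ and $\nabla^2D_\rho\preceq0$ on the support of $\rho$.
\end{defi}

These conditions say that moving an infinitesimal part of the mass of $\rho$ does not increase the likelihood, to second order. The second one is the splitting criterion of deterministic annealing \cite{Rose}.

\subsection{Theoretical guarantees}

Let $\rho_\cb=\frac1k\sum_i\delta_{b_i}$, and let $\gamma_E$ be Euler's constant. We denote by $\mathcal I=\sum_\ell\pi_\ell\KL(\varphi(\cdot-y_\ell)\|f_\pi)$ the mutual information between an observation and its label.

\begin{theorem}\label{thm:main}
Under \eqref{eq:regime},
\[
F^*=d-s^2-2\gamma_E+2\mathcal I+o(1).
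\]
Moreover, every sequence of stable codebooks has the following properties.
\begin{enumerate}
\item $F(\cb)-F^*=2\,\KL(f_\pi\|f_{\rho_\cb})+o(1)$.
\item Given the signal coordinates, the assignment is asymptotically soft:
\[
\E\sum_{i=1}^k\left|\P(I=i\mid\xi)-\frac{\varphi(\xi-b_i)}{\sum_j\varphi(\xi-b_j)}\right|\longrightarrow0 .
\]
\item The measures $\rho_\cb$ have bounded second moments, and each of their weak limit points is a stable point of the likelihood.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in Sections \ref{sec:joint} and \ref{sec:proof_main}. Since the sequence is arbitrary, the error terms are uniform over all local minima. To gauge their size, note that replacing $k$ with $(1-\varepsilon)k$ increases $F^*$ by $2\log\frac1{1-\varepsilon}+o(1)$. An error $o(1)$ is therefore worth a vanishing fraction of the codepoints.

\subsection{Application: mixture recovery without initialization}

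\begin{corollary}\label{cor:recovery}
A sequence of stable codebooks satisfies $F(\cb)-F^*\to0$ if and only if $\rho_\cb\to\pi$ weakly. In particular, $\rho_\cb\to\pi$ for optimal codebooks.
\end{corollary}

Thus, after projection, a fraction $\pi_\ell+o(1)$ of the optimal codepoints lies within $o(1)$ of $y_\ell$, although the noise does not vanish and no separation is assumed. The projection requires no knowledge of the labels, since the affine span of the means is determined by the mean and covariance of $\mu$. For collinear means, global optimality is not needed either.

\begin{theorem}\label{thm:benign}
Assume that $y_1,\dots,y_L$ lie on a line, with arbitrary weights and distances. Under \eqref{eq:regime},
\[
\sup\{F(\cb)-F^*:\ \cb\text{ is a local minimum of }F\}\longrightarrow0,
\]
and $\rho_\cb\to\pi$ weakly along every sequence of local minima. The same holds for stable codebooks.
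\end{theorem}

Both results are proved in Section \ref{sec:proof_benign}. In the setting of Theorem \ref{thm:benign}, for each $\varepsilon\in(0,1)$, the worst local minimum with $k$ points is eventually better than the best codebook with $\lfloor(1-\varepsilon)k\rfloor$ points. The case $L=1$ is a high-dimensional counterpart, for the Gaussian, of the uniqueness theorems of \cite{Fleischer,Trushkin,Kieffer}.

These results have three limits. The mixture is fixed, so the size of $k$ at which they take effect depends on $\pi$. They concern the distortion of $\mu$ itself, whereas on small samples in high dimension Lloyd's algorithm has many additional fixed points \cite{Lederman}. Finally, for means that are not collinear, we do not decide whether the likelihood has stable points other than $\pi$. Whenever it has none, Theorem \ref{thm:main} yields the conclusion of Theorem \ref{thm:benign}.

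\section{Proofs for Section \ref{sec:stable}}\label{sec:proofs2}

Let $h_j(x)=\ip{c_j}{x}-\|c_j\|^2/2$ and $u=\max_jh_j$, so that $F(\cb)=\E\|x\|^2-2\E u$. We write $\Gamma$ for a standard Gaussian vector and $N$ for a standard normal variable. Four facts will be used.

\emph{Union bound.} For any vectors $v_1,\dots,v_k$ and any $t\ge0$,
\begin{equation}\label{eq:union}
\P\Big(\max_j\big[\ip{v_j}{\Gamma}-\tfrac12\|v_j\|^2\big]>\tfrac12s^2+t\Big)\le k\bar\Phi\big(\sqrt{s^2+2t}\big)\le e^{-t}.
\end{equation}
For each fixed real $t$, we also have $k\bar\Phi(\sqrt{s^2+2t})\to e^{-t}$.

\emph{Moving the walls.} For $\delta=(\delta_j)_{j\ne i}$, let $W_i(\delta)=\{h_j\le h_i+\delta_j\ \forall j\neq i\}$. We also view $\delta$ as the function equal to $\delta_j$ on $W_i\cap W_j$. Let $w$ be continuous and log-concave, with Gaussian decay and $\int_{W_i}w>0$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so $\varepsilon\mapsto\int_{W_i(\varepsilon\delta)}w$ is log-concave. The $j$-th wall moves at speed $\delta_j/\|c_j-c_i\|$, so the derivative at $0$ is $\int\delta w\,d\sigma_i$. Hence
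\begin{equation}\label{eq:walls}
\log\frac{\int_{W_i(\delta)}w}{\int_{W_i}w}\le\frac{\int\delta\,w\,d\sigma_i}{\int_{W_i}w}.
\end{equation}

\emph{Ehrhard's inequality.} For convex $g$, the function $\delta\mapsto\Phi^{-1}(\P(g(\Gamma)\le\delta))$ is concave \cite{Ehrhard}. Suppose that $\P(g(\Gamma)\le0)=\bar\Phi(\tau)$ with $\tau\in\R$, and let $B$ be the right derivative of $\P(g(\Gamma)\le\delta)$ at $0$. Then $\P(g(\Gamma)>\delta)\ge\P(N+\tau>B\delta/\varphi(\tau))$ for $\delta>0$. Integrating in $\delta$ and using $\varphi(\tau)\ge\tau\bar\Phi(\tau)$ gives
\begin{equation}\label{eq:ehrhard}
\frac{B}{\bar\Phi(\tau)}\ge\frac{\tau_+^2}{\E\,g(\Gamma)_+}.
\end{equation}

\emph{Conditioned Gaussians.} The law $\mathcal N(y,I_d)$ conditioned on a convex set is a $1$-Lipschitz image of the standard Gaussian \cite{Caffarelli}. Under it, centered $1$-Lipschitz functions are therefore subgaussian with variance factor $1$, and the covariance is at most $I_d$. This covariance is the Jacobian of the conditional mean with respect to $y$. Let $\bar x_{i\ell}$ be the mean of $\gamma_\ell(\cdot\mid W_i)$. For a stable codebook $c_i=\sum_\ell\alpha_{i\ell}\bar x_{i\ell}$, so
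\begin{equation}\label{eq:means}
\|\bar x_{i\ell}-c_i\|\le2R .
\end{equation}

\subsection{Proof of Lemma \ref{lem:local}}\label{sec:proof_local}

If two codepoints coincide, moving one of them to any new location decreases $F$, because $f>0$. For distinct codepoints, the derivatives of $F$ with respect to $c_i$ in the direction $e$ are (see \cite{Pollard})
\[
\partial_eF=-2\int_{W_i}\ip{x-c_i}{e}f\,dx,\qquad\partial_e^2F=2p_i-2\int\ip{x-c_i}{e}^2f\,d\sigma_i .
\]
At a local minimum the first vanishes and the second is nonnegative. \qed

\subsection{Proof of Proposition \ref{prop:beta}}\label{sec:proof_beta}

We fix $i$ and drop it from the notation. Choose $\ell$ with $\alpha_\ell\ge1/L$, and let $\nu=\gamma_\ell(\cdot\mid W)$, so that $\nu\le L\mu(\cdot\mid W)$. Let $\bar x$ be the mean of $\nu$, let $v=\bar x-y_\ell$, and let $\eta_1,\dots,\eta_d\le1$ be the eigenvalues of its covariance. Since Gaussians maximize entropy for a given covariance,
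\begin{equation}\label{eq:kappa}
\kappa:=\KL(\nu\|\mathcal N(\bar x,I_d))=-\log p_\ell-\frac{\|v\|^2}2\ \ge\ \frac12\sum_{n=1}^d(\eta_n-1-\log\eta_n).
\end{equation}

\emph{Step 1: $\kappa\le C\log k$.} Let $\eta$ and $e_1$ be the top eigenvalue and a top unit eigenvector of $\int(x-c)(x-c)^Td\nu$. Take a unit vector $e_2$ orthogonal to $e_1$ and $v$, and let $e=(e_1+e_2)/\sqrt2$. Consider the two log-concave functions $\ip{x-c}{\pm e}_+^2\varphi_\ell$. Their integrals over $W$ sum to a number in $[p_\ell\eta/2,p_\ell\eta]$. By \eqref{eq:stable}, their $\sigma$-integrals sum to at most $Lp_\ell$. Changing $e$ to $-e$ if necessary, \eqref{eq:walls} shows that $w=\ip{x-c}{e}_+^2\varphi_\ell$ satisfies, for every constant $\delta\ge0$,
\begin{equation}\label{eq:weighted}
\int_{W(\delta)}w\le p_\ell\,\eta\,\exp(2L\delta/\eta).
\end{equation}

Put $\tau=\min(1,4\sqrt\eta)$ and $\delta=4\tau^2\log k$. By \eqref{eq:means} and $\|\bar x-c\|^2\le\eta\le1+4R^2$, we have $\eta\le C\tau^2$ and $\|\bar x-c\|\le C_1\tau$ for a constant $C_1$. Let $n_j=(c_j-c)/\|c_j-c\|$. The $j$-th hyperplane defining $W(\delta)$ is at distance $\|c_j-c\|/2+\delta/\|c_j-c\|\ge\tau\sqrt{8\log k}$ from $c$. Consider the event
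\[
\ip{\Gamma}{v}\le0,\qquad\ip{\Gamma}{e}\ge C_1+1,\qquad\max_j\ip{\Gamma}{n_j}\le2\sqrt{\log k}.
\]
Its probability is at least $1/C$. Indeed, the last condition fails with probability at most $1/k$, symmetry gives $\P(\ip\Gamma v\le0,|\ip\Gamma{e_1}|\le1)\ge1/3$, and $\ip\Gamma{e_2}$ is independent of these two variables. On this event, $x=\bar x+\tau\Gamma$ lies in $W(\delta)$ and
\[
w(x)\ge\tau^2\varphi(v+\tau\Gamma)\ge\tau^2\exp(-\|v\|^2/2)\,\varphi(\Gamma).
\]
Hence $\int_{W(\delta)}w\ge\tau^{d+2}\exp(-\|v\|^2/2)/C$, and \eqref{eq:weighted} gives
\[
\kappa\le d\log(1/\tau)+C\log k .
\]
If $\tau<1$, then all $\eta_n\le\tau^2/16$, and \eqref{eq:kappa} gives $\kappa\ge d\log(1/\tau)+\frac d2(\log16-1)$. This contradicts $\log k=o(d)$. So $\tau=1$ and $\kappa\le C\log k$.

\emph{Step 2: crude bounds.} From \eqref{eq:kappa} we get $\min_n\eta_n\ge k^{-C}$ and $\sum_n(1-\eta_n)^2\le C\log k$, hence $\sum_n\eta_n\ge d-C\sqrt{d\log k}$. Recall that the $L^1$ and $L^2$ norms of a real log-concave variable are comparable up to an absolute constant \cite{Borell}.

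Under $\mu(\cdot\mid W)$, the variable $\ip{x-c}{n_j}$ is centered and at most $\|c_j-c\|/2$. Its $L^1(\nu)$ norm is thus at most $L\|c_j-c\|$, whence $\|c_j-c\|\ge k^{-C}$. Next, $\ip{v}{x-\bar x}$ is centered under $\nu$, and
\[
\int\exp\ip{v}{x-\bar x}\,d\nu=e^{\kappa}\int_W\varphi(x-\bar x)\,dx\le e^\kappa .
\]
Its $L^1(\nu)$ norm is at most $2e^\kappa$, whence $\|v\|\le k^C$ and $\|c\|\le k^C$.

Let $\mathcal B$ be the ball with center $c$ and radius $\sqrt d-M\sqrt{\log(kd)}$, where $M$ is a large constant. Since $\int\|x-c\|d\nu\ge\sqrt d-C\sqrt{\log k}$, concentration gives $\nu(\mathcal B)\le(kd)^{-M^2/8}$. The density of $\gamma_{\ell'}(\cdot\mid W)$ with respect to $\nu$ is at most $\exp\ip{y_{\ell'}-y_\ell}{x-\bar x}$, by Jensen's inequality, so it is bounded in $L^2(\nu)$. Therefore $\mu(\mathcal B\mid W)\le C(kd)^{-M^2/16}$.

\emph{Step 3: conclusion.} Apply the divergence theorem to $(x-c)f$ on $W\cap\mathcal B$. The flux through the sphere is nonnegative, and $\|\nabla\log f\|\le\|c\|+\sqrt d+R$ on $\mathcal B$. So
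\[
\frac12\min_{j\neq i}\|c_j-c\|^2\int_{\mathcal B}f\,d\sigma\le\int_{W\cap\mathcal B}\big(d+\ip{x-c}{\nabla\log f}\big)f\le p\,(kd)^{C-M^2/16}.
\]
For $M$ large enough, $\int_{\mathcal B}f\,d\sigma\le p/d$. Summing \eqref{eq:stable} over an orthonormal basis gives $\int\|x-c\|^2f\,d\sigma\le dp$. Thus
\[
\beta\le\frac1d+\Big(1-M\sqrt{\log(kd)/d}\Big)^{-2}.
\]
Finally, \eqref{eq:regime} implies $s^2\sqrt{\log(kd)/d}\to0$. \qed

\subsection{Proof of Proposition \ref{prop:cells}}\label{sec:proof_cells}

Again we fix $i$. Write $p_\ell=\bar\Phi(\tau_\ell)$, $\bar\tau=\sum_\ell\alpha_\ell(\tau_\ell)_+$ and $\bar y=\sum_\ell\alpha_\ell y_\ell$. Let $g=\max_{j\ne i}h_j-h_i$, so that $g_+=u-h_i$. Up to a term that does not depend on $j$, $h_j(y_\ell+\Gamma)$ equals $\ip{c_j-y_\ell}{\Gamma}-\|c_j-y_\ell\|^2/2$. Hence \eqref{eq:union} gives $2\int g_+d\gamma_\ell\le s^2+2+\|c-y_\ell\|^2$. Applying \eqref{eq:ehrhard} to each component, and then the Cauchy--Schwarz inequality, we obtain
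\begin{equation}\label{eq:tau}
2\bar\tau^2\le\beta\sum_\ell\alpha_\ell\,2\!\int g_+d\gamma_\ell\le\beta\big(s^2+2+R^2+\|c-\bar y\|^2\big).
\end{equation}

Among sets of given Gaussian measure, half-spaces have the farthest centroid. So $\|\bar x_\ell-y_\ell\|\le\Theta:=\E[N\mid N>\tau_\ell]$. Since $\Theta^2\le\E[N^2\mid N>\tau_\ell]=1+\tau_\ell\Theta$, we have $\Theta^2\le(\tau_\ell)_+^2+2$. The Neyman--Pearson lemma gives $|\tau_\ell-\tau_{\ell'}|\le2R$. Therefore
\[
\|c-\bar y\|^2\le\sum_\ell\alpha_\ell\|\bar x_\ell-y_\ell\|^2\le\bar\tau^2+4R^2+2 .
\]
With \eqref{eq:tau} and Proposition \ref{prop:beta}, this yields $\bar\tau^2\le s^2+C$. It follows that $\|a\|^2\le\|c-\bar y\|^2\le s^2+C$, and that $p\ge(\min_\ell\pi_\ell)\bar\Phi(\sqrt{s^2+C})\ge1/(Ck)$. Since $b_I=\E[\xi\mid I]$, we have $\sum_ip_i\|b_i\|^2\le\E\|\xi\|^2$. This proves the first part, and Markov's inequality bounds the number of indices outside $G_A$.

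Let $i\in G_A$. Then $kp_\ell\le A/\pi_\ell$ for every $\ell$, so $\bar\tau^2\ge s^2-C_A$. Now \eqref{eq:tau} gives $\|c-\bar y\|^2\ge s^2-C_A$, hence $\|a\|^2=\|c-\bar y\|^2-\|b-\bar y\|^2\ge s^2-C_A$. Lastly, choose $\ell'$ with $p_{\ell'}\ge p$. By Jensen's inequality and \eqref{eq:means},
\[
\log\frac{p_\ell}{p_{\ell'}}\ge\ip{y_\ell-y_{\ell'}}{\bar x_{\ell'}}-\frac{R^2}2\ge-2R(\|b\|+2R)-\frac{R^2}2\ge-C_A .\qquad\qed
\]

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs3}

\subsection{Joint law of the nearest codepoint and its score}\label{sec:joint}

Let $\cb$ be stable, and put $U=u-s^2/2$ and
\[
\chi_i(\xi)=\ip{b_i}{\xi}-\frac{\|b_i\|^2}2,\qquad\lambda_i(\xi,t)=\frac{e^{\chi_i(\xi)-t}}k,\qquad\Lambda(\xi)=\frac1k\sum_ie^{\chi_i(\xi)}=\frac{f_{\rho_\cb}(\xi)}{\varphi(\xi)}.
\]
Since $\chi_i\le\|\xi\|^2/2$, Proposition \ref{prop:cells}, Jensen's inequality and \eqref{eq:union} give
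\begin{equation}\label{eq:tails}
-C(1+\|\xi\|)\le\log\Lambda\le\tfrac12\|\xi\|^2,\qquad\P\big(U>\tfrac12\|\xi\|^2+t\mid\xi\big)\le e^{-t}.
\end{equation}
Theorem \ref{thm:main} will follow from the next statement.

\begin{prop}\label{prop:joint}
The variables $U$ are uniformly integrable. The total variation distance between the law of $(I,\xi,U)$ and the law with density $\lambda_i\exp(-\Lambda e^{-t})f_\pi(\xi)$ tends to $0$.
\end{prop}

For $T\ge1$, let $Q_T=\{(\xi,t):\|\xi\|\le T,\ |t|\le T\}$. For $(\xi,t)\in Q_T$, let
\[
K=\{z:u(\xi,z)\le s^2/2+t\},\qquad H(\xi,t)=\P(U\le t\mid\xi)=\int_K\varphi .
\]
For large $k$, a codepoint with $a_i=0$ puts no constraint on $K$, and we set $\omega_i=0$. For the others, write $a_i=r_i\theta_i$ with $r_i=\|a_i\|$. Then $K=\bigcap_i\{\ip{\theta_i}{z}\le t_i\}$, where
\begin{equation}\label{eq:ti}
t_i=\frac{s^2+2t-2\chi_i(\xi)+r_i^2}{2r_i}\ge\sqrt{s^2-C_T}.
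\end{equation}
Let $\psi_i(y)$ be the probability that $z$ satisfies all the constraints $j\neq i$, given $\ip{\theta_i}{z}=y$. It is log-concave in $y$ by \cite{Prekopa}. We define
\[
\omega_i(\xi,t)=\frac{\varphi(t_i)\psi_i(t_i)}{r_iH},\qquad\text{so that}\qquad\P(I=i,\,U\in dt\mid\xi)=H\omega_i\,dt .
\]
The following two lemmas compare $\omega_i$ with $\lambda_i$ in opposite directions. They are proved in Appendix \ref{sec:tech}.

\begin{lem}\label{lem:entropy}
Uniformly over almost all $(\xi,t)\in Q_T$,
\[
H\ge\frac1{C_T},\qquad\sum_i\omega_i\le(1+o(1))\sum_i\lambda_i,\qquad\sum_i\omega_i\log\frac{\omega_i}{\lambda_i}\le o(1).
\]
\end{lem}

\begin{lem}\label{lem:shift}
Fix $A$ and $T$. Let $d\mathfrak m_\ell=H\varphi(\xi-y_\ell)\,d\xi\,dt$ on $Q_T$, and $\Delta_{i\ell}=\log\big(p_{i\ell}/\int\lambda_i\,d\mathfrak m_\ell\big)$. There is $G\subset G_A$ with $|G_A\setminus G|=o(k)$ such that, uniformly over $i\in G$,
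\[
\sum_\ell\alpha_{i\ell}\Delta_{i\ell}\ge-o(1).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:joint}]
\emph{Step 1: tightness.} For $i\in G$, integrating over $Q_1$ only shows that $k\int\lambda_id\mathfrak m_\ell\ge1/C_A$. By Proposition \ref{prop:cells}, $\Delta_{i\ell}\le C_A$ and $\alpha_{i\ell}\ge1/C_A$. Lemma \ref{lem:shift} then gives
\begin{equation}\label{eq:Delta}
|\Delta_{i\ell}|\le C_A\qquad(i\in G),
\end{equation}
with a constant that does not depend on $T$. Take $A$ large enough for $G$ to be nonempty. For $i\in G$, \eqref{eq:Delta} gives $k\int\lambda_id\mathfrak m_1\le C$. Keeping only $t\in[-T,-T+1]$ and $\|\xi\|\le S\le T$ in this integral, we get
\[
\P(\|\xi\|\le S,\ U\le-T)\le C_Se^{-T}.
\]
Together with \eqref{eq:tails}, this shows that $\varepsilon(T):=\limsup\P((\xi,U)\notin Q_T)$ tends to $0$ as $T\to\infty$.

Since $u$ is convex, each function $t\mapsto\gamma_\ell(U\le t)$ is log-concave. By tightness, it is at most $1/4$ at some fixed point and at least $1/2$ at another. Its lower tail is therefore uniformly exponential. With \eqref{eq:tails}, this proves uniform integrability.

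\emph{Step 2: the indices outside $G$.} Let $J$ be the complement of $G$, so that $|J|\le Ck/A$. On any box $Q_S$, Lemma \ref{lem:entropy} implies $\sum_i\omega_i\log_+(\omega_i/\lambda_i)\le C_S$. Separating the indices with $\omega_i\le\sqrt A\,\lambda_i$ from the others gives $\sum_{i\in J}\omega_i\le C_S/\log A$. Hence
\[
\limsup\P(I\in J)\le\inf_S\big(\varepsilon(S)+C_S/\log A\big),
\]
which does not depend on $T$ and tends to $0$ as $A\to\infty$.

Let $E$ be the event $\{I\in J,\ (\xi,U)\in Q_T\}$, and $\mathfrak m=\sum_\ell\pi_\ell\mathfrak m_\ell$. We have $\E[\1_E\,e^{-|U|}/(k\omega_I)]\le2$. By Jensen's inequality,
\[
\sum_{i\in J}\int\omega_i\log\frac{\lambda_i}{\omega_i}\,d\mathfrak m\le\E\Big[\1_E\Big(\frac{\|\xi\|^2}2+2|U|\Big)\Big]+\P(E)\log\frac2{\P(E)}.
\]
By uniform integrability, the upper limit of the right side is at most some $\varepsilon'(A)$, independent of $T$, with $\varepsilon'(A)\to0$ as $A\to\infty$.

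\emph{Step 3: both lemmas are nearly equalities.} For $i\in G$, let $\lambda_{i\ell}=\lambda_ie^{\Delta_{i\ell}}$, so that $\int\lambda_{i\ell}\,d\mathfrak m_\ell=p_{i\ell}$. Put
\[
\mathcal D_{i\ell}=\int\Big(\omega_i\log\frac{\omega_i}{\lambda_{i\ell}}-\omega_i+\lambda_{i\ell}\Big)d\mathfrak m_\ell\ \ge\int\big(\sqrt{\omega_i}-\sqrt{\lambda_{i\ell}}\big)^2d\mathfrak m_\ell .
\]
Then
\[
\int\omega_i\log\frac{\omega_i}{\lambda_i}\,d\mathfrak m_\ell=\mathcal D_{i\ell}+p_{i\ell}\Delta_{i\ell}-(1+\Delta_{i\ell})\Big(p_{i\ell}-\int\omega_i\,d\mathfrak m_\ell\Big),
\]
where the last bracket equals $\gamma_\ell(I=i,\,(\xi,U)\notin Q_T)$. Multiply by $\pi_\ell$ and sum over $\ell$ and $i\in G$. The left side is at most $\varepsilon'(A)+o(1)$, by Lemma \ref{lem:entropy} and Step 2. The terms $\pi_\ell p_{i\ell}\Delta_{i\ell}$ add up to at least $-o(1)$, by Lemma \ref{lem:shift}. With \eqref{eq:Delta}, we obtain
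\[
\limsup\sum_{i\in G}\sum_\ell\pi_\ell\mathcal D_{i\ell}\le\varepsilon'':=\varepsilon'(A)+C_A\,\varepsilon(T).
\]
By the Cauchy--Schwarz inequality,
\[
\limsup\sum_{i\in G}\sum_\ell\pi_\ell\int|\omega_i-\lambda_{i\ell}|\,d\mathfrak m_\ell\le2\sqrt{\varepsilon''}.
\]

Fix $S\le T$. On $Q_S$, every $\mathfrak m_\ell$ has density at least $1/C_S$. For each $i\in G$, Lemma \ref{lem:shift} provides an $\ell$ with $\lambda_{i\ell}\ge(1-o(1))\lambda_i$. Therefore
\[
\limsup\sum_{i=1}^k\int_{Q_S}(\lambda_i-\omega_i)_+\,d\xi\,dt\le C_S\big(\sqrt{\varepsilon''}+1/A\big).
\]
Letting $T\to\infty$ and then $A\to\infty$ shows that the left side is $0$. Since $\sum_i\omega_i\le(1+o(1))\sum_i\lambda_i$, we conclude that
\begin{equation}\label{eq:L1}
\sum_i\int_{Q_S}|\omega_i-\lambda_i|\,d\xi\,dt\longrightarrow0\qquad\text{for every }S.
\end{equation}

\emph{Step 4: conclusion.} We have $\partial_t\log H=\sum_i\omega_i$. So, for $(\xi,t)\in Q_S$ and $T\ge S$,
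\[
|\log H(\xi,t)+\Lambda e^{-t}|\le|\log H(\xi,T)|+\Lambda e^{-T}+\sum_i\int_{-T}^T|\omega_i-\lambda_i|\,dt' .
\]
By \eqref{eq:tails}, the first two terms are uniformly small for large $T$. By \eqref{eq:L1}, $H-\exp(-\Lambda e^{-t})\to0$ in measure on $Q_S$. The difference between $H\omega_if_\pi$ and $\lambda_i\exp(-\Lambda e^{-t})f_\pi$ thus tends to $0$ in $L^1(\{1,\dots,k\}\times Q_S)$. Both laws have mass one and $\varepsilon(S)\to0$, which gives convergence in total variation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

Integrating out $t$ in Proposition \ref{prop:joint} gives the second property.

\emph{Distortion.} Under the comparison law of Proposition \ref{prop:joint}, $U-\log\Lambda(\xi)$ is a standard Gumbel variable. By \eqref{eq:tails}, $U$ is uniformly integrable under that law too. Hence $\E U=\gamma_E+\E\log\Lambda+o(1)$. Moreover $\E\|x\|^2=d+\sum_\ell\pi_\ell\|y_\ell\|^2$ and
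\[
\E\log\Lambda=\frac12\sum_\ell\pi_\ell\|y_\ell\|^2-\mathcal I-\KL(f_\pi\|f_{\rho_\cb}).
\]
It follows that
\begin{equation}\label{eq:F}
F(\cb)=d-s^2-2\gamma_E+2\mathcal I+2\KL(f_\pi\|f_{\rho_\cb})+o(1).
\end{equation}
Optimal codebooks exist \cite{GrafLuschgy} and are stable, so \eqref{eq:F} gives the lower bound on $F^*$.

For the upper bound, let $n=d-m$. Take $\pi_\ell k+O(1)$ of the $b_i$ equal to $y_\ell$, for each $\ell$, and $a_i=s\Gamma_i/\sqrt n$ with independent standard Gaussian vectors $\Gamma_i$. Given $z$, we can write $\ip{a_i}{z}=sN_i\|z\|/\sqrt n$ with independent standard normal $N_i$. We have $\E\max_i\|a_i\|^2\le s^2+O(s^3/\sqrt n)$ and $\E\big|\|z\|/\sqrt n-1\big|=O(n^{-1/2})$. Averaging over the codebook and using \eqref{eq:regime},
\[
\E u\ge\frac{s^2}2+\E\max_i\big[\chi_i(\xi)+s(N_i-s)\big]-o(1).
\]
Within the $\ell$-th group, $\max_is(N_i-s)$ converges in law to $\log\pi_\ell$ plus a Gumbel variable, and is uniformly integrable \cite{Pickands}. The last expectation therefore tends to $\gamma_E+\E\log(f_\pi/\varphi)$. This proves the expansion of $F^*$, and \eqref{eq:F} gives the first property.

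\emph{Limit points.} The moment bound is in Proposition \ref{prop:cells}. Suppose that $\rho_\cb\to\rho$ along a subsequence. By the second property and dominated convergence, the law of $(b_I,\xi)$ converges weakly to
\[
\rho(db)\,\varphi(\xi-b)\frac{f_\pi(\xi)}{f_\rho(\xi)}\,d\xi .
\]
Let $\zeta\ge0$ be continuous with compact support in $\R^m$. The centroid condition gives $\E[\zeta(b_I)(\xi-b_I)]=0$. Since the law of $\xi$ is fixed, we may pass to the limit and get $\int\zeta\,\nabla D_\rho\,d\rho=0$.

For the second order condition, let $p_i(\xi)=\P(I=i\mid\xi)=\bar\Phi(\tau_i(\xi))$. Let $B_i(\xi)$ be the right derivative at $0$ of $\P(x\in W_i(\delta)\mid\xi)$ with respect to a constant $\delta$. For a unit vector $e\in\R^m$, Fatou's lemma and \eqref{eq:stable} give
\begin{equation}\label{eq:slice}
\int\ip{\xi-b_i}{e}^2B_i(\xi)f_\pi(\xi)\,d\xi\le\int\ip{x-c_i}{e}^2f\,d\sigma_i\le p_i ,
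\end{equation}
where the first integral is over $\{p_i(\xi)>0\}$. By \eqref{eq:tails} and Proposition \ref{prop:cells}, $\E[u-h_i\mid\xi]\le s^2+C+\|\xi-b_i\|^2/2$. Applying \eqref{eq:ehrhard} in the variable $z$, we get
\[
\frac{B_i(\xi)}{p_i(\xi)}\ge\frac{\tau_i(\xi)_+^2}{s^2+C+\|\xi-b_i\|^2/2}.
\]
By the second property and \eqref{eq:tails}, $kp_I(\xi)$ is bounded in probability. So is $\|\xi-b_I\|$. Hence $\min(1,B_I(\xi)/p_I(\xi))\to1$ in probability. Multiplying \eqref{eq:slice} by $\zeta(b_i)$ and summing over $i$ then yields
\[
\E\big[\zeta(b_I)\big(\ip{\xi-b_I}{e}^2-1\big)\big]\le o(1).
\]
In the limit, $\int\zeta\,e^T\nabla^2D_\rho\,e\,d\rho\le0$. Since $\zeta$ and $e$ are arbitrary and $D_\rho$ is smooth, $\rho$ is a stable point of the likelihood. \qed

\subsection{Proofs of Corollary \ref{cor:recovery} and Theorem \ref{thm:benign}}\label{sec:proof_benign}

The measures $\rho_\cb$ are tight. If $\rho_\cb\to\rho$ along a subsequence, then $\KL(f_\pi\|f_{\rho_\cb})\to\KL(f_\pi\|f_\rho)$, by \eqref{eq:tails} and dominated convergence. The limit vanishes if and only if $\rho=\pi$. With Theorem \ref{thm:main}, this proves Corollary \ref{cor:recovery}.

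For Theorem \ref{thm:benign}, it is now enough to prove $F(\cb)-F^*\to0$. This statement is invariant under isometries, so we may take $m=1$. By Theorem \ref{thm:main} and Corollary \ref{cor:recovery}, it remains to show that $\pi$ is the only stable point of the likelihood on $\R$.

Say that a function $g$ on a subset of $\R$ \emph{has $n$ peaks} if there are $x_0<\dots<x_{2n}$ with $g(x_{2j-1})>\max(g(x_{2j-2}),g(x_{2j}))$ for $1\le j\le n$. If a pointwise limit has $n$ peaks, so do the approximating functions eventually. We use the following form of the classical variation diminishing property, proved in Appendix \ref{sec:tech}.

\begin{lem}\label{lem:peaks}
Let $\vartheta$ be a positive measure on $\R$ with finite support, and let $g$ be a function on this support. If $x\mapsto\int g(y)e^{xy}\vartheta(dy)/\int e^{xy}\vartheta(dy)$ has $n$ peaks, then so does $g$.
\end{lem}

Let $\rho\ne\pi$ be a stable point. Then $f_\pi/f_\rho$ is not constant, and neither is $D_\rho$, by injectivity of the Laplace transform. Let $D^\tau$ be the convolution of $f_\pi/f_\rho$ with $\mathcal N(0,1-\tau)$, so that $D^0=D_\rho$. A point $b$ of the support of $\rho$ is a zero of $D_\rho'$ of some finite order $j\ge1$. By the heat equation and Taylor's formula,
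\[
\tau^{-j/2}(D^\tau)'(b+\sqrt\tau\,x)\longrightarrow\frac{D_\rho^{(j+1)}(b)}{j!}\,\mathrm{He}_j(x)\qquad(\tau\downarrow0),
\]
where the Hermite polynomial $\mathrm{He}_j$ has $j$ simple real roots. The limit changes sign from positive to negative somewhere. For $j\ge2$ this is automatic, and for $j=1$ it follows from $D_\rho''(b)<0$.

Thus, if the support of $\rho$ contains $n$ points, $D^\tau$ has $n$ peaks for small $\tau$. Approximating the convolution by Riemann sums and applying Lemma \ref{lem:peaks}, we see that $f_\pi/f_\rho$ has $n$ peaks. So does its increasing transform $f_\pi/(f_\pi+f_\rho)$.

For a finitely supported $\rho'$, the function $f_\pi/(f_\pi+f_{\rho'})$ has the form in Lemma \ref{lem:peaks}, with
\[
\vartheta(dy)=e^{-y^2/2}(\pi+\rho')(dy),\qquad g=\frac{d\pi}{d(\pi+\rho')}\in[0,1].
\]
As $g$ is positive at only $L$ points, it has at most $L$ peaks. Letting $\rho'\to\rho$ shows that the support of $\rho$ is finite. Let $n$ be its cardinality, and take $\rho'=\rho$. Then $g$ has $n$ peaks, so $g<1$ at $n+1$ points. But $g<1$ only at the $n$ atoms of $\rho$, a contradiction. \qed

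\appendix
\section{Technical proofs}\label{sec:tech}

We keep the notation of Section \ref{sec:joint}. Expanding the square and using $k\varphi(s)=s$ gives, for every real $y$,
\begin{equation}\label{eq:square}
\varphi(t_i-y)=s\,\lambda_i\exp\Big(r_iy-\frac{(t_i-r_i-y)^2}2\Big).
\end{equation}

\subsection{Proof of Lemma \ref{lem:entropy}}

By \v Sid\'ak's inequality \cite{Sidak}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. So \eqref{eq:ti} gives
\[
H\ge\big(1-2\bar\Phi(\sqrt{s^2-C_T})\big)^k\ge1/C_T .
\]
The centroid $\bar z=H^{-1}\int_Kz\varphi$ therefore has norm at most $C_T$. Since the codepoints are distinct, the half-spaces defining $K$ are distinct for almost every $(\xi,t)$. The divergence theorem then gives
\begin{equation}\label{eq:flux}
\bar z=-\sum_i\omega_ia_i .
\end{equation}

Fix $i$ with $a_i\ne0$. Given $z\in K$, the variable $\ip{\theta_i}{z}$ has density $q=\varphi\psi_i/H$ on $(-\infty,t_i]$ and mean $\bar z_i=\ip{\theta_i}{\bar z}$, and $q(t_i)=r_i\omega_i$. Choose $v$ such that $v+\varphi(v)/\Phi(v)=t_i-\bar z_i$. The density $q_0(y)=\varphi(y-t_i+v)/\Phi(v)$ on $(-\infty,t_i]$ also has mean $\bar z_i$, and $q/q_0$ is log-concave.

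We claim that $q(t_i)\le q_0(t_i)$. Otherwise $\{q>q_0\}$ is an interval ending at $t_i$. Its left endpoint $y_0$ is finite, because both densities have mass one. The function $(y-y_0)(q-q_0)$ is then nonnegative with integral zero, so $q=q_0$ almost everywhere. By log-concavity $q/q_0\le1$ at $t_i$, a contradiction.

Since $t_i-\bar z_i\to\infty$ uniformly, $q_0(t_i)=(1+o(1))\varphi(t_i-\bar z_i)$. By \eqref{eq:square},
\[
\omega_i\le(1+o(1))\,\lambda_ie^{\ip{a_i}{\bar z}}\cdot\frac s{r_i}\exp\Big(-\frac{(t_i-r_i-\bar z_i)^2}2\Big).
\]
The last factor is at most $1+o(1)$. This is clear if $r_i\ge s-\sqrt s$. Otherwise $s^2-r_i^2\ge s^{3/2}$, so \eqref{eq:ti} gives $t_i-r_i-\bar z_i\ge s/r_i$, and $xe^{-x^2/2}\le1$. With \eqref{eq:flux}, we obtain
\[
\sum_i\omega_i\log\frac{\omega_i}{\lambda_i}\le o(1)\sum_i\omega_i-\|\bar z\|^2 .
\]
The log-sum inequality yields $\sum_i\omega_i\le(1+o(1))\sum_i\lambda_i\le C_T$, and the lemma follows. \qed

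\subsection{Proof of Lemma \ref{lem:shift}}

For $i\in G_A$, translate the scores of all the competitors of $c_i$ by $a_i$. The cell becomes
\[
W_i'=\{(\xi,z):h_j(\xi,z-a_i)\le h_i(\xi,z)\ \ \forall j\ne i\}=W_i(\delta),\qquad\delta_j=\ip{a_j}{a_i}.
\]
The divergence theorem in the variable $z$ and the centroid condition give
\[
\int(\delta-r_i^2)f\,d\sigma_i=\int_{W_i}\ip{a_i}{\nabla_zf}=-p_ir_i^2 .
\]
Apply \eqref{eq:walls} to each $\varphi_\ell$. By Propositions \ref{prop:beta} and \ref{prop:cells},
\[
\sum_\ell\alpha_{i\ell}\log\frac{\gamma_\ell(W_i')}{p_{i\ell}}\le\frac1{p_i}\int\delta f\,d\sigma_i=(\beta_i-1)r_i^2\le o(1).
\]
It remains to show that $\gamma_\ell(W_i')\ge(1-o(1))\int\lambda_i\,d\mathfrak m_\ell$ for all but $o(k)$ indices of $G_A$.

Conditioning on $\xi$ and on $h_i=s^2/2+t$, we get
\[
\gamma_\ell(W_i')\ge\int_{Q_T}\frac{\varphi(t_i)}{r_i}\,\psi_i(t_i-r_i)\,\varphi(\xi-y_\ell)\,d\xi\,dt .
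\]
For $i\in G_A$ and $(\xi,t)\in Q_T$, we have $r_i^2=s^2+O(1)$ and $t_i-r_i=O(1/s)$. By \eqref{eq:square}, $\varphi(t_i)/r_i=(1+o(1))\lambda_i$.

To compare $\psi_i(t_i-r_i)$ with $H$, fix $(\xi,t)$ and let
\[
\varepsilon_i^2=\int\big(\psi_i(y)\1_{y\le t_i}-H\big)^2\varphi(y)\,dy
\]
be the variance of $\E[\1_K\mid\ip{\theta_i}{z}]$. The Hermite expansion of $\1_K$ provides tensors $\mathsf T_n$ with $\sum_n\|\mathsf T_n\|^2\le1$ and $\varepsilon_i^2=\sum_{n\ge1}\ip{\mathsf T_n}{\theta_i^{\otimes n}}^2$. Since $a_I=\E[z\mid I]$, we have $\sum_ip_ia_ia_i^T\preceq I_{d-m}$. The Gram matrix of $(\sqrt{p_i}\,\theta_i)_{i\in G_A}$ therefore has norm at most $2/s^2$. The same holds for $(\sqrt{p_i}\,\theta_i^{\otimes n})_{i\in G_A}$, because entrywise multiplication by a correlation matrix does not increase the norm. Hence
\[
\sum_{i\in G_A}p_i\varepsilon_i^2\le2/s^2 .
\]
As $p_i\ge1/(Ck)$, the set $G$ of indices $i\in G_A$ with $\int_{Q_T}\varepsilon_i\le s^{-1/2}$ satisfies $|G_A\setminus G|=o(k)$.

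Each of the intervals $[-2,-1]$ and $[1,2]$ has Gaussian measure larger than $1/9$, so it contains a point where $\psi_i\ge H-3\varepsilon_i$. By log-concavity, this inequality holds on $[-1,1]$, and in particular at $t_i-r_i$. Thus, for $i\in G$,
\[
\gamma_\ell(W_i')\ge(1-o(1))\int\lambda_i\,d\mathfrak m_\ell-o(1/k).
\]
Since $H\ge1/C$ on $Q_1$, we have $k\int\lambda_i\,d\mathfrak m_\ell\ge1/C_A$, and the last term is negligible. \qed

\subsection{Proof of Lemma \ref{lem:peaks}}

We use three classical facts \cite{Pinkus}. All minors of $(e^{x_iv_j})$ are positive when $(x_i)$ and $(v_j)$ increase. If all minors of a matrix with consecutive rows are positive, then all its minors are positive (Fekete). Such a matrix does not increase the number of sign changes of a vector, and when it preserves that number it preserves the first sign.

Let $x_0<\dots<x_{2n}$ exhibit the peaks, and let $v_0<\dots<v_M$ be the support of $\vartheta$. Let $P$ be the stochastic matrix with $P_{ij}\propto e^{x_iv_j}\vartheta(\{v_j\})$, and put
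\[
P'_{ij}=\sum_{l\ge j}(P_{il}-P_{i-1,l}),\qquad1\le i\le2n,\quad1\le j\le M .
\]
By summation by parts, $P'$ maps the increments of $g$ to those of $Pg$.

Consider the minor of $P'$ with rows $i+1,\dots,i+r$ and columns $j_1<\dots<j_r$. Take the rows $i,\dots,i+r$ of $P$, and sum its columns over the $r+1$ consecutive blocks starting at $0,j_1,\dots,j_r$. The resulting determinant is positive, by multilinearity. Replace each column by its sum with the later ones, so that the first column consists of ones, and subtract consecutive rows. This shows that the determinant equals the minor of $P'$. Hence all minors of $P'$ are positive.

The increments of $Pg$ have signs $+,-,\dots,+,-$. The increments of $g$ therefore contain this pattern of length $2n$ as a subsequence, so $g$ has $n$ peaks. \qed

\end{document}
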